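# Secrecy Capacity With Structured Codes: Cooperative Jamming Under Weak Interference

Claude

*Autonomous unpublished manuscript*

### Abstract

With structured codes, one cooperative jammer gives the Gaussian wiretap channel 1/2 secure degree of freedom for almost all channel gains. This fixes only the leading term of the secrecy capacity. In this work, we determine the capacity to within a vanishing gap in an explicit part of the weak interference regime $ab<1$, where $a$ and $b$ are the cross gains. For almost all gains in this region, with source power $P_1$ and jammer power $P_2$, it equals

$$\frac14\log\frac{\chi(a,b)\,P_1P_2\,(P_1+aP_2)}{(bP_1+P_2)^2}+o(1)$$

for an explicit constant $\chi(a,b)$. The region contains every channel with $b\le a$ in which the jammer reaches the eavesdropper at least 10 dB below the source. It also contains the symmetric channel with equal powers and $0.85\le a<1$. The converse rests on a new entropy inequality, which bounds from below the information that a real sum reveals about one of its summands. The capacity is achieved by lattice codes, to which the jammer adds Gaussian noise when $a$ is small. Lattice jamming is therefore optimal up to $o(1)$ on channels where the known Gaussian schemes achieve only a bounded rate.

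## I. INTRODUCTION

The secrecy capacity of the wiretap channel [1], [2] can be increased by a second transmitter that does not know the message and only creates interference. This is called cooperative jamming [3]. For the fully connected Gaussian channel, Tang, Liu, Spasojević and Poor [4] derived the rates of Gaussian codebooks, which saturate as the power grows. He and Yener [5] showed that lattice codes avoid this saturation whenever the channel is not degraded. They also identified the underlying problem: interference protects the message and harms its receiver at the same time, and the best trade-off was unknown.

Later work settled this trade-off to first order. Xie and Ulukus [6] proved that the secure degree of freedom is 1/2 for almost all gains, using real interference alignment [7]. Fritschek and Wunder [8] and Chen and Geng [9] treated links of different strengths, and reference [10] gave finite-power rates based on compute-and-forward. These bounds do not match beyond the leading term. In particular, they do not say whether a lattice scheme achieves capacity, or how much leakage to the eavesdropper is unavoidable.

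*The first contribution of this work is a lower bound on leakage that holds for arbitrary codes.*

Reference [5] bounds from above what the sum of two lattice codewords reveals about one of them. A converse needs the opposite bound, for all codes and with the correct constant. The entropy power inequality does not supply it directly, because good codes are discrete. Nor can one signal simply be replaced by Gaussian noise, since Gaussian noise need not be the worst noise for a non-Gaussian input [11]. We show that the leakage can fall below its Gaussian value only if the signal remains non-Gaussian after substantial smoothing. Such a signal loses at least as much elsewhere in the converse.

*The second contribution of this work is the secrecy capacity at high SNR, including its constant term, in an explicit region of gains and powers.*

The coding scheme has to reach this constant at every large power, although the quality of rational approximation to the gains fluctuates with the power. We handle this with a vanishing fraction of auxiliary channel uses. They deliver parity checks to the receiver at no net cost.

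The achievability result holds for almost all gains with $ab<1$ and every ratio of powers. The converse is proved only in the stated region, and we do not determine the capacity outside it.

Section II presents the entropy inequality, and Section III gives the model and the main result. Sections IV and V contain the converse and the coding scheme. Section VI concludes. The longer proofs are in the Appendices.

## II. RESULTS ON SUMS OF INDEPENDENT CODEWORDS

Logarithms are natural. A random vector $U\in\mathbf R^n$ has *power* $\sigma^2$ if $\mathbb EU=0$ and $\mathbb E\|U\|^2=n\sigma^2$. Its distance from a Gaussian vector is

$$D(U)=\frac n2\log(2\pi e\sigma^2)-h(U)\ \ge 0 .$$

Gaussian noise vectors have i.i.d. zero-mean components and, unless stated otherwise, are independent of everything else. Let $J$ have power $Q>0$, let $0<\rho<1$, and let $G_\rho$ be Gaussian noise of variance $Q(1-\rho)/\rho$. Define

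$$D_\rho(J)=D(J+G_\rho)=\frac n2\log\frac1{1-\rho}-I(J;J+G_\rho). \tag{1}$$

This quantity is finite even when $J$ is discrete.

*Theorem 1:* Let $K=\tilde X+G$ have power $\kappa$, where $G$ is Gaussian noise of variance $N$. Let $J$ have power $Q$, and let $\tilde X,G,J$ be independent. If $\tau=Q(1-\rho)/(\rho N)\le1$, then

$$D(J+K)\le D(K)+\frac1\rho\max\Big\{\frac Q{Q+\kappa},\ \tau\Big\}D_\rho(J). \tag{2}$$

*Proof:* See Appendix A. ∎

*Remark 1:* The proof follows the variance-drop method of [12], [13], with one part of $G$ shared between the two summands. What matters below is that $D(K)$ has coefficient one and that $J$ appears only through its smoothed version. □

*Corollary 1:* Let $X$ and $J$ be independent with powers $P$ and $Q$, and let $r=Q/P$. Let $E=X+J+Z$ and $V=J+G_0$, where $Z$ and $G_0$ are Gaussian noises of variances $1$ and $t$. If $4r(1-\rho)\le\rho$, then

$$I(V;E)\ge\frac n2\log\frac{P+Q+1}{(P+2)(1+4t/P)}-\beta(\rho)D_\rho(J), \tag{3}$$

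where

$$\beta(\rho)=\frac1\rho\max\Big\{\frac{2r}{1+2r},\ \frac{4r(1-\rho)}\rho\Big\}.$$

*Proof:* Let $G$ be Gaussian noise of variance $P/4$. Put $K=X/2+G$, which has power $P/2$, and $S=J+K$. By the chain rule,

$$I(V;E)\ge I(V;S)-I(V;S|E).$$

Linear estimation of $S$ from $E$ gives

$$I(V;S|E)\le h(S|E)-h(G)\le\frac n2\log\frac{(Q+P/2)(P/2+1)}{(P+Q+1)P/4}.$$

Moreover, $h(S|V)\le h(K-G_0)\le h(K)+\frac n2\log(1+4t/P)$, because $I(G_0;K-G_0)\le I(G_0;G-G_0)$. Finally, Theorem 1 gives

$$h(S)-h(K)\ge\frac n2\log\frac{Q+P/2}{P/2}-\beta(\rho)D_\rho(J).$$

Combining these bounds yields (3). ∎

## III. THE GAUSSIAN WIRETAP CHANNEL WITH A COOPERATIVE JAMMER

### A. System Model and Metric

We use the model of [5] with positive gains. The receiver and the eavesdropper observe, respectively,

$$Y_1=X_1+\sqrt a\,X_2+Z_1,\qquad Y_2=\sqrt b\,X_1+X_2+Z_2, \tag{4}$$

where $Z_1,Z_2$ are Gaussian with unit variance. The source maps a uniform message $W$ to $X_1^n$, possibly at random. The jammer sends an arbitrary random sequence $X_2^n$, independent of $(W,X_1^n)$. The power constraints are $\mathbb E\|X_i^n\|^2\le nP_i$.

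A rate is achievable if the receiver's error probability and $\frac1nI(W;Y_2^n)$ both tend to zero. The supremum of achievable rates is $C_s(P_1,P_2)$.

Throughout, $\lambda=\sqrt{ab}\in(0,1)$. With $X=\sqrt b\,X_1$, $J=X_2$, $Y=\sqrt b\,Y_1$ and $E=Y_2$, the channel becomes

$$Y=X+M_1,\quad M_1=\lambda J+\sqrt b\,Z_1;\qquad E=X+M_2,\quad M_2=J+Z_2. \tag{5}$$

The powers are now $P=bP_1$ and $Q=P_2$. The ratio $r=Q/P$ compares the jammer with the source at the eavesdropper.

### B. Relationship with Other Wiretap Channels

As observed in [5], a rate for (4) is an achievable individual rate in three two-user models. These are the multiple access wiretap channel, the interference channel with confidential messages, and the interference channel with an external eavesdropper. Conversely, in each model the second user's signal is an admissible jamming signal. Hence our result also gives the largest individual secrecy rate in all three.

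### C. Gaussian Signaling

For $ab<1$, the rate of the Gaussian scheme in [4] tends to $\frac12\log\frac1{b\min\{a,1\}}$ as the powers grow. The rates below grow as $\frac14\log P_2$.

### D. Main Result

Define

$$g(a)=\begin{cases}\dfrac1{4a(1-a)},&a\le1/2,\\[2mm] 1,&a\ge1/2,\end{cases}\qquad\chi=\max\{b,g(a)\},$$

and

$$R^*=\frac14\log\frac{\chi\,P_1P_2(P_1+aP_2)}{(bP_1+P_2)^2}=\frac14\log\frac{\chi\,PQ(P+\lambda^2Q)}{b^2(P+Q)^2}. \tag{6}$$

The condition on the gains is

$$(1-\lambda)^2\le a|1-b|\qquad\text{or}\qquad b\max\{2,\,4(1-a)\}\le1. \tag{7}$$

The condition on the powers is

$$r\le r^*(\lambda)=\max\Big\{\frac1{10},\ \frac{\lambda^2}{4(1-\lambda)}\Big\}. \tag{8}$$

*Theorem 2:* For almost every $\lambda\in(0,1)$ the following holds. If $ab=\lambda^2$, condition (7) holds, and $P_1,P_2\to\infty$ with a fixed ratio satisfying (8), then

$$C_s(P_1,P_2)=R^*+o(1).$$

Theorem 2 follows from Theorems 3 and 4 below.

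*Remark 2:* Among channels with $ab<1$, condition (7) covers all those with $b\le a$.

- If $a\le\frac12$ or $b\le\frac12$, the second alternative holds.
- Otherwise $b<1$, and the first alternative reads $1-2\lambda+2\lambda^2\le a$. This is clear for $a\ge1$.
- For $a<1$, we have $\lambda\in[\sqrt{a/2},\,a]$. The left side is convex in $\lambda$, and the inequality holds at both endpoints.

Condition (7) also covers all channels with $a\ge1$, and all with $b\ge(1+a)^2/(4a)$. □

*Corollary 2:* For almost all $a=b\in[0.85,1)$,

$$C_s(P_1,P_1)=\frac14\log\frac{P_1}{1+a}+o(1).$$

For almost all $(a,b)$ with $ab<1$ that satisfy (7),

$$\sup_{P_1}C_s(P_1,P_2)=\frac14\log\frac{\chi P_2}{b^2}+o(1).$$

*Proof:* In the first case $r=1/a$, and (8) holds because $a^3+4a\ge4$. In the second case, $R^*\le\frac14\log(\chi P_2/b^2)$, and the error term in Theorem 3 is uniform in $P_1$. This gives the upper bound. The lower bound follows from Theorem 4 by letting $r\to0$. ∎

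*Remark 3:* Formula (6) can be written as

$$2R^*=\tfrac12\log(P_1+aP_2)-\tfrac12\log(1+r)-\tfrac12\log(1+1/r)+\tfrac12\log(\chi/b).$$

The first term is the total rate the receiver can absorb. The next two are the leakages of the two signals through their sum. The last is the advantage that can be gained at the noise level. □

## IV. UPPER BOUND ON THE SECRECY RATE

*Theorem 3:* For every $\lambda\in(0,1)$, conditions (7) and (8) imply $C_s\le R^*+O(Q^{-1/2})$. The implied constant depends only on $a$ and $b$.

As in [6], we add two bounds in which the entropy of the jamming signal has opposite signs. Here both must be exact in the constant term. All signals in this section are $n$-vectors, and $J$ is independent of $(W,X)$.

*Lemma 1:* If $X$ and $J$ have powers $P$ and $Q$, and $\lambda(1-\lambda)Q\ge b$, then

$$\begin{aligned}I(W;Y)-I(W;E)\le{}&\frac n2\log\frac{2\pi e\,(P+\lambda^2Q+b)\,(\lambda(1-\lambda)Q+1)}{\lambda(1-\lambda)(P+Q+1)}\\&-h(M_1)-D_\lambda(J)-\frac{D_{1-\lambda}(J)}{(1+r)^2}.\end{aligned} \tag{9}$$

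*Proof:* See Appendix B. ∎

*Lemma 2:* Under (7), for all $X$ and $J$ with finite second moments,

$$I(W;Y)-I(W;E)\le h(M_1)+\frac n2\log\frac\chi{2\pi e\,b^2}. \tag{10}$$

*Proof:* See Appendix C. ∎

*Proof of Theorem 3:* Subtracting the means of $X$ and $J$ changes no mutual information. We can then append one channel use in which independent zero-mean signals spend any remaining energy. So we may assume that $X$ and $J$ have powers exactly $P$ and $Q$. By Fano's inequality and secrecy, an achievable rate $R$ satisfies

$$nR\le\Gamma+o(n),\qquad\Gamma=I(W;Y)-I(W;E).$$

Let $V=J+G_0$, where $G_0$ has variance $t=\sqrt Q$. A noisy copy of the jamming signal is also used as side information in [9]. Since $V$ is independent of $W$,

$$\Gamma\le I(W;Y|V)-I(W;E|V)+I(W;V|E).$$

The last term is at most $h(V|E)-h(G_0)=I(V;J)-I(V;E)$. Given $V=v$, the signal $J$ is still independent of $(W,X)$, so Lemma 2 applies conditionally. Therefore

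$$\Gamma\le h(M_1|V)+\frac n2\log\frac\chi{2\pi e\,b^2}+I(V;J)-I(V;E). \tag{11}$$

We add (9) and (11). The terms that carry the entropy of $J$ combine as

$$h(M_1|V)-h(M_1)+I(V;J)=I(V;J|M_1)\le\frac n2\log\Big(1+\frac1{at}\Big),$$

where we used $h(V|M_1)\le h(V-M_1/\lambda)$. Corollary 1 bounds $I(V;E)$. Since $P\ge Q/r^*$, we obtain

$$2\Gamma\le2n\big(R^*+O(Q^{-1/2})\big)+\beta(\rho)D_\rho(J)-D_\lambda(J)-\frac{D_{1-\lambda}(J)}{(1+r)^2} \tag{12}$$

for every $\rho\in(0,1)$ with $4r(1-\rho)\le\rho$.

If $r\le\lambda^2/(4(1-\lambda))$, take $\rho=\lambda$. This choice is admissible, and $\beta(\lambda)\le1$.

Otherwise (8) forces $r\le1/10$ and $\lambda<1/2$. Take $\rho=1-\lambda$. This choice is admissible, and $\beta(\rho)\le8r\le0.8<(1+r)^{-2}$.

In both cases the last three terms of (12) have a nonpositive sum. ∎

## V. ACHIEVABLE SECRECY RATE WITH LATTICE CODES

Call $\lambda$ *Diophantine* if there is a $c>0$ such that

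$$|\pi(\lambda)|\ge c\,H^{-d}(\log H)^{-2} \tag{13}$$

for $d\in\{1,2\}$, all $H\ge2$, and every nonzero integer polynomial $\pi$ of degree at most $d$ with coefficients bounded by $H$ in absolute value. Almost every $\lambda$ is Diophantine. This is the convergence theorem of Khintchine for $d=1$ and of Bernik [14] for $d=2$.

*Theorem 4:* If $\lambda\in(0,1)$ is Diophantine and $P,Q\to\infty$ with any fixed ratio, then $C_s\ge R^*-o(1)$.

*Proof:* See Appendix D. ∎

*Remark 4:* In most channel uses, both nodes send points from cosets of one Construction A lattice with Gaussian shaping. The receiver recovers them through two integer combinations, as in [15], [16]. When the eavesdropper has the larger effective noise, the source also sends a jamming signal that aligns with the jammer's at the receiver, an idea from [17]. At the eavesdropper, this signal masks a low-power Gaussian codeword. □

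*Remark 5:* The two combinations need different numbers of parity checks. The missing checks are sent in the auxiliary channel uses. Each such use carries three symbols to the receiver: one parity check, one secret symbol and one pad. The parity check is worth half a secret symbol. The auxiliary uses therefore run at the same efficiency of 1/2 as the others. □

## VI. CONCLUSION

We determined the secrecy capacity of the Gaussian wiretap channel with a cooperative jammer up to a vanishing term, for almost all weak interference gains satisfying (7) and all power ratios satisfying (8). In this region, lattice jamming combined with Gaussian noise is optimal among all codes.

We have not determined the capacity when (7) or (8) fails, and we have not treated a negative ratio of gains. Some restriction on the powers is necessary for (6). When $\lambda^2<1/2$ and $r>1/(1-2\lambda^2)$, the rate $R^*$ decreases in $P_2$, so the jammer does better by reducing its power.

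## APPENDIX A
## PROOF OF THEOREM 1

For $U$ of power $\sigma_U^2$ with a smooth density $p_U$, define

$$s_U=\nabla\log p_U(U)+U/\sigma_U^2,\qquad j(U)=\sigma_U^2\|s_U\|_2^2,$$

where $\|\cdot\|_2$ is the $L^2$ norm of a random vector. Note that $\mathbb Es_U=0$, and that $s_U=0$ for Gaussian noise.

Write $G=G_1+G_2$ with independent Gaussian parts of variances $\tau N=Q(1-\rho)/\rho$ and $(1-\tau)N$. Let $B=J+G_1$ and $S=J+K$. Their powers are $Q/\rho$ and $\sigma^2=Q+\kappa$.

Each $A\in\{K,B,G_1\}$ is a smooth summand of $S$ that is independent of $S-A$. Hence $\nabla\log p_S(S)=\mathbb E[\nabla\log p_A(A)|S]$. Combine these three identities with the weights

$$w_1=\frac\kappa{\sigma^2},\qquad w_2=\frac Q{\rho\sigma^2},\qquad w_3=-\frac{\tau N}{\sigma^2},$$

which sum to one. Since $K+B-G_1=S$, the linear terms match, and

$$s_S=\mathbb E[w_1s_K+w_2s_B\,|\,S].$$

Let $f=\mathbb E[s_B|J,G]$ and $f_0=\mathbb E[s_B|J]$. Because $S$ is a function of $(\tilde X,J,G)$, we may replace $s_B$ by $f$ in this identity.

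The maximal correlation between $G_1$ and $G$ is $\sqrt\tau$. Applying this conditionally on $J$ gives

$$\|f-f_0\|_2^2\le\tau\big(\|s_B\|_2^2-\|f_0\|_2^2\big).$$

The vector $f_0$ is orthogonal to $f-f_0$. It is also orthogonal to $s_K$, which has mean zero and is independent of $J$. Using convexity of the squared norm,

$$\begin{aligned}\|s_S\|_2^2&\le\|w_1s_K+w_2(f-f_0)\|_2^2+w_2^2\|f_0\|_2^2\\&\le w_1\|s_K\|_2^2+\frac{w_2^2}{1-w_1}\|f-f_0\|_2^2+w_2^2\|f_0\|_2^2\\&\le w_1\|s_K\|_2^2+w_2^2\max\Big\{1,\frac\tau{1-w_1}\Big\}\|s_B\|_2^2.\end{aligned}$$

Multiply by $\sigma^2$ and use $w_2=(1-w_1)/\rho$. This gives

$$j(S)\le j(K)+\frac1\rho\max\{1-w_1,\tau\}\,j(B). \tag{14}$$

For $u\ge0$, let $U_u=e^{-u}U+\sqrt{1-e^{-2u}}\,\sigma_UZ$, with $Z$ standard Gaussian. The integral form of de Bruijn's identity is $D(U)=\int_0^\infty j(U_u)\,du$; see [13].

Replace $\tilde X$ and $J$ by independent evolutions $\tilde X_u$ and $J_u$, keeping $G_1$ and $G_2$ fixed. All powers are unchanged, and the resulting $K,B,S$ have the laws of $K_u,B_u,S_u$. So (14) holds for every $u$. Integrating it proves (2). ∎

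## APPENDIX B
## PROOF OF LEMMA 1

We introduce an auxiliary receiver, in the spirit of [18]:

$$T=X+\lambda J+Z_2+G,$$

where $G$ has variance $\lambda(1-\lambda)Q$. Given $(W,X,J)$, the vector $T$ is distributed as $Y$ plus independent Gaussian noise. Hence $I(X;Y|W)\ge I(X;T|W)$. Also,

$$I(W;E)\ge I(W;T)-I(W;T|E)\ge I(W;T)-I(X;T|E).$$

We have $I(W;Y)=h(Y)-h(M_1)-I(X;Y|W)$ and $I(X;T|W)+I(W;T)=I(X;T)$. Thus $W$ drops out:

$$I(W;Y)-I(W;E)\le h(Y)-h(T)+h(\lambda J+Z_2+G)+I(X;T|E)-h(M_1). \tag{15}$$

By the entropy power inequality and the Gaussian bound on $h(Y)$,

$$h(Y)-h(T)\le\frac n2\log\frac{P+\lambda^2Q+b}{P+\lambda Q+1}. \tag{16}$$

Next, by (1),

$$\begin{aligned}h(\lambda J+Z_2+G)&\le h(Z_2+G)+I(J;\lambda J+G)\\&=\frac n2\log\frac{2\pi e(\lambda(1-\lambda)Q+1)}{1-\lambda}-D_\lambda(J).\end{aligned} \tag{17}$$

It remains to bound $I(X;T|E)$. Since $E-T=(1-\lambda)J-G$, this term is at most $I(J;E-T|E)$. The vector $E-T$ is a Gaussian observation of $J$ with SNR parameter $\gamma_0=(1-\lambda)/(\lambda Q)$.

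Let $m(\gamma)$ be the minimum mean square error per component in estimating $J$ from $\sqrt\gamma J+Z$. Let $m_E(\gamma)$ be the error when $E$ is also available. The I-MMSE relation [19] gives

$$I(J;E-T|E)=\frac n2\int_0^{\gamma_0}m_E\,d\gamma,\qquad D_{1-\lambda}(J)=\frac n2\int_0^{\gamma_0}(\bar m-m)\,d\gamma,$$

where $\bar m=Q/(1+\gamma Q)\ge m$.

The first estimate can be corrected linearly using $E$, whose noise $X+Z_2$ has power $P+1$ and is uncorrelated with the estimation error. This shows that $m_E\le\varphi(m)$, where

$$\varphi(x)=\frac{x(P+1)}{x+P+1}.$$

On $[0,Q]$ we have $\varphi'\ge(1+r)^{-2}$. Hence $m_E\le\varphi(\bar m)-(\bar m-m)/(1+r)^2$. Integrating,

$$I(X;T|E)\le\frac n2\log\frac{P+\lambda Q+1}{\lambda(P+Q+1)}-\frac{D_{1-\lambda}(J)}{(1+r)^2}. \tag{18}$$

Substituting (16)–(18) into (15) gives (9). ∎

## APPENDIX C
## PROOF OF LEMMA 2

The left side of (10) depends only on the marginal laws of $M_1$ and $M_2$. We may therefore couple them in any way that is independent of $(W,X)$. The Sato-type bound of [4] uses this freedom for the noises, and we also use it for the jamming signal. For the couplings below,

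$$\begin{aligned}I(W;Y)-I(W;E)&\le I(X;Y|E)\\&\le h(M_1-M_2)-h(M_1|M_2)\\&=h(M_2)-h(M_1|M_1-M_2).\end{aligned}$$

Let $\mathcal I(\gamma)=I(J;\sqrt\gamma J+Z)$, which is nondecreasing in $\gamma$. Then

$$h(M_2)=\tfrac n2\log(2\pi e)+\mathcal I(1),\qquad h(M_1)=\tfrac n2\log(2\pi eb)+\mathcal I(a).$$

So it suffices to find a coupling with

$$h(M_1|M_1-M_2)\ge\frac n2\log\frac{2\pi eb}\chi+\mathcal I(1)-\mathcal I(a). \tag{19}$$

*Case 1: $(1-\lambda)^2\le a|1-b|$.* Use the same $J$ in both signals. Write the larger of the two noises as the smaller one plus independent noise of variance $|1-b|$. Then $M_1-M_2$ observes $J$ with SNR parameter $(1-\lambda)^2/|1-b|\le a$. Hence

$$\begin{aligned}h(M_1|M_1-M_2)&=h(M_1|M_1-M_2,J)+I(J;M_1,M_2)-I(J;M_1-M_2)\\&\ge\tfrac n2\log(2\pi e\min\{1,b\})+\mathcal I(1)-\mathcal I(a).\end{aligned}$$

This implies (19), since $\chi\ge\max\{1,b\}$.

*Case 2: $b\max\{2,4(1-a)\}\le1$.* Let $J'$ be an independent copy of $J$, and put $M_1=\sqrt b\,(\sqrt a\,J'+Z_1)$. Let $Z'$ be standard Gaussian with componentwise correlation $\omega=\min\{0,2a-1\}$ with $Z_1$.

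The hypothesis says that $2b(1-\omega)\le1$. So we can take

$$Z_2=\sqrt b\,(Z_1-Z')+Z_0,$$

with $Z_0$ independent Gaussian noise of variance $1-2b(1-\omega)$. Then

$$M_2-M_1=J+Z_0-\sqrt b\,B',\qquad B'=\sqrt a\,J'+Z'.$$

The vector $J+Z_0$ is independent of $(M_1,B')$. The pair $(M_1,B')$ observes $J'$ with SNR parameter $2a/(1+\omega)\ge1$. Therefore

$$h(M_1|M_1-M_2)\ge h(M_1|B')=\frac n2\log\big(2\pi eb(1-\omega^2)\big)+\mathcal I\Big(\frac{2a}{1+\omega}\Big)-\mathcal I(a).$$

Since $1-\omega^2=1/g(a)\ge1/\chi$, this implies (19). ∎

## APPENDIX D
## PROOF OF THEOREM 4

In this appendix, $o(1)$ refers to $Q\to\infty$, taken after the block length $n\to\infty$. Constants may depend on $a,b,r$.

### A. A Result on Linear Hashing

We use the following standard bound. If an integer variable $A$ can be estimated from $O$ with mean square error $\xi^2$, then

$$H(A|O)\le\tfrac12\log\big(2\pi e(\xi^2+1/12)\big). \tag{20}$$

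*Lemma 3:* Let $(A^n,O^n)$ be i.i.d. copies of such a pair. Let $\ell$ be prime, and let $\mathbf H$ be an independent uniform matrix in $\mathbf F_\ell^{m\times n}$. Suppose that $\frac mn\log\ell$ converges to a limit above the right side of (20). Then

$$\limsup_n\tfrac1nH(A^n|O^n,\mathbf HA^n,\mathbf H)\le\eta(\xi/\ell),$$

where $\eta$ is a universal function with $\eta(x)\to0$ as $x\to0$.

*Proof:* By the Slepian–Wolf theorem for linear codes [20], $A^n\bmod\ell$ can be recovered with vanishing error probability. Let $\hat A$ be the estimate of $A$. Given $O$ and $A\bmod\ell$, the value of $A$ is determined by the integer nearest to $(A-\hat A)/\ell$. This integer has second moment at most $4\xi^2/\ell^2$, so its entropy tends to zero with $\xi/\ell$. ∎

### B. The Coding Scheme

*Noise levels.* The jammer will add Gaussian noise $G_J$ of variance $\nu$. Set $\nu=0$ if $b\ge g(a)$, and $\nu=\max\{0,1/a-2\}$ otherwise. The effective noises

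$$N_1=\lambda G_J+\sqrt b\,Z_1,\qquad N_2=G_J+Z_2$$

have variances $\sigma_1^2=b(1+a\nu)$ and $\sigma_2^2=1+\nu$. Put $\sigma=\max\{\sigma_1,\sigma_2\}$. In both cases,

$$\sigma^2/\sigma_1^4=\chi/b^2. \tag{21}$$

*Arithmetic parameters.* Let $L=\log Q$, and let $k_i/q_i$ be the continued fraction convergents of $\lambda$. We have

$$\frac1{2q_{i+1}}\le|q_i\lambda-k_i|\le\frac1{q_{i+1}},$$

so (13) gives $q_{i+1}\le q_i(\log q_i)^2/c$. Choose the largest $i$ with $q_{i+1}\le Q^{1/4}/L$. Put $q=q_i$, $k=k_i$ and $\delta=q\lambda-k$. Then

$$q\le Q^{1/4}/L,\qquad L/2\le|\delta|Q^{1/4}\le L^3/c. \tag{22}$$

Let $\Delta=1/(L|\delta|)$. Choose a prime $\ell\in[Q^{1/6}/L,\ 4Q^{1/6}/L]$ that does not divide $q$. This is possible because the interval contains two primes, and their product exceeds $q$. Let $\mu=k/q\in\mathbf F_\ell$.

*Main channel uses.* Let $U_1,U_2,U_3$ be independent Gaussian variables of variances $P/\Delta^2$, $Q/\Delta^2$ and $L^3$, each rounded to the nearest integer. The entropy of each is at least the differential entropy of the Gaussian variable before rounding.

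Let $F$ be Gaussian with variance $\sigma^2-\sigma_1^2$. If $\sigma_1\ge\sigma_2$, then $F=0$, and we also set $U_3=0$. In $n$ channel uses, with all these variables i.i.d., the nodes send

$$X=\Delta(U_1+\lambda qU_3)+F,\qquad J=\Delta U_2+G_J.$$

By (22), $\mathbb E(\Delta qU_3)^2=o(Q)$. Hence the powers are $P(1+o(1))$ and $Q(1+o(1))$. Scaling $P$ and $Q$ by $1-o(1)$ restores the constraints without affecting the result.

Define

$$U_2'=U_2+qU_3,\qquad\Sigma=U_1+U_2+kU_3,\qquad B=\Delta\delta U_3+F+N_2.$$

The received signals are

$$Y=\Delta(U_1+\lambda U_2')+F+N_1,\qquad E=\Delta\Sigma+B. \tag{23}$$

Choose integers $u,v$ with $qv-ku=1$, and let

$$C_1=qU_1+kU_2',\qquad C_2=uU_1+vU_2'.$$

These two combinations determine $(U_1,U_2')$.

*Hash rates.* Let $\theta=\lambda Q/(P+\lambda^2Q)$, and estimate $C_1$ by $(q-\delta\theta)Y/\Delta$. The error is

$$-\big[\delta(\Delta U_2'-\theta Y)+q(F+N_1)\big]/\Delta .$$

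Here $\mathbb E(\Delta U_2'-\theta Y)^2=(1+o(1))PQ/(P+\lambda^2Q)$, and $q^2=o(\delta^2Q)$ by (22). So the mean square error is

$$\xi_1^2=(1+o(1))\,\frac{\delta^4L^2PQ}{P+\lambda^2Q}.$$

Moreover, $U_1+\lambda U_2'=(v-\lambda u)C_1+\delta C_2$. Hence $C_2$ can be estimated from $(Y,C_1)$ with mean square error $\xi_2^2=\sigma^2L^2$. Both $\xi_1$ and $\xi_2$ tend to infinity and are $o(\ell)$.

Choose $s_0$ and $s_0+s_1$ slightly above the right side of (20) for $\xi_2$ and $\xi_1$, respectively, so that

$$s_0=\tfrac12\log(2\pi e\sigma^2L^2)+o(1),\qquad s_1=\tfrac12\log\frac{\delta^4PQ}{(P+\lambda^2Q)\sigma^2}+o(1). \tag{24}$$

Both rates are positive and $O(\log L)$. Let $\mathbf H_0,\mathbf H_1$ be independent uniform matrices over $\mathbf F_\ell$ with $n$ columns and $m_i=\lceil ns_i/\log\ell\rceil$ rows. From now on, the symbols above also denote the corresponding $n$-vectors. Define

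$$\Theta=(\mathbf H_0,\mathbf H_1,\mathbf H_0U_1,\mathbf H_0U_2,\mathbf H_0U_3).$$

This is a time-sharing variable known to all nodes. Given $\Theta$, the variables of the two transmitters remain independent, and each $U_i$ lies in a coset of the lattice $\{x\in\mathbf Z^n:\mathbf H_0x=0\}$.

*Auxiliary channel uses.* There are $m_1$ further channel uses. The source draws $W_0$ and the jammer draws $K_0$, independently and uniformly from $\mathbf F_\ell^{m_1}$. They compute

$$\begin{aligned}x_1&=W_0+q\mathbf H_1U_3,&\qquad x_0&=\mathbf H_1(U_1+kU_3)-\mu x_1,\\ y_1&=K_0,& y_0&=\mathbf H_1U_2-\mu y_1.\end{aligned}$$

Represent the entries by integers in $(-\ell/2,\ell/2)$, and let $d=\sqrt{\min\{P,Q\}}/\ell$. The source sends $d(x_0+\lambda x_1)$ and the jammer sends $d(y_0+\lambda y_1)$. These signals meet the power constraints.

### C. Information at the Receiver

Let $\bar Y$ and $\bar E$ denote the outputs over all $n+m_1$ uses, and let $\tilde W=(U_1,F,W_0)$.

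In the auxiliary uses, the receiver observes

$$d\,[x_0+\lambda(x_1+y_0)+\lambda^2y_1]+\sqrt b\,Z_1 .$$

By (13), distinct integer triples give points at distance $\Omega(d\ell^{-2}L^{-2})=\Omega(L)$. Each triple is thus detected with error probability $e^{-\Omega(L^2)}$. By Fano's inequality, the remaining equivocation is $o(1)$ per use. From the triples, the receiver obtains, over $\mathbf F_\ell$,

$$w=(x_1+y_0)+\mu y_1=W_0+\mathbf H_1U_2',\qquad q(x_0+\mu w)=\mathbf H_1C_1.$$

The variable $\Theta$ supplies $\mathbf H_0C_1$ and $\mathbf H_0C_2$. Apply Lemma 3 to $C_1$ with the stacked matrix $(\mathbf H_0;\mathbf H_1)$, and then to $C_2$ with $\mathbf H_0$. Finally, $w$ and $U_2'$ determine $W_0$. We conclude that

$$H(U_1,U_2',W_0\,|\,\bar Y,\Theta)\le n\,o(1).$$

Given $U_1$ and $U_2'$, the receiver knows $F+N_1$. Also, $H(U_1|\Theta)/n\ge\frac12\log(2\pi eP/\Delta^2)-s_0-o(1)$. Therefore

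$$\begin{aligned}\tfrac1nI(\tilde W;\bar Y|\Theta)&\ge\tfrac12\log\frac{2\pi eP}{\Delta^2}-s_0+s_1+\tfrac12\log\frac{\sigma^2}{\sigma_1^2}-o(1)\\&=\tfrac12\log\frac{\delta^2P}{\sigma_1^2}+s_1-o(1).\end{aligned} \tag{25}$$

### D. Information at the Eavesdropper

In the auxiliary uses, the eavesdropper sees a noisy function of the integer sums $x_0+y_0$ and $x_1+y_1$. Modulo $\ell$,

$$x_0+y_0=\mathbf H_1\Sigma-\mu(x_1+y_1).$$

Because of $K_0$, the residue of $x_1+y_1$ is uniform and independent of $(\tilde W,\Sigma,B,\Theta)$. Given their residues, the integer sums carry at most $2m_1\log2=n\,o(1)$ further nats. By (23),

$$I(\tilde W;\bar E|\Theta)\le I(U_1,F;\Sigma,B|\Theta)+n\,o(1). \tag{26}$$

We first bound $H(\Sigma|\Theta)$. Each component of $U_1$ is unimodal with largest probability $o(1/\ell)$. So each residue of a component of $\Sigma$ has probability at most $3/\ell$. Averaged over $\mathbf H_0$, the collision probability of $\mathbf H_0\Sigma$ is then at most $\ell^{-m_0}+(3/\ell)^n$. Hence $H(\mathbf H_0\Sigma|\mathbf H_0)\ge ns_0-\log2$. Since $\Theta$ determines $\mathbf H_0\Sigma$, the bound (20) gives

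$$\tfrac1nH(\Sigma|\Theta)\le\tfrac12\log\frac{2\pi e(P+Q)}{\Delta^2}-s_0+o(1). \tag{27}$$

In the other direction,

$$\tfrac1nH(U_2|\Theta)\ge\tfrac12\log\frac{2\pi eQ}{\Delta^2}-s_0-o(1). \tag{28}$$

If $\sigma_1\ge\sigma_2$, then $B=N_2$, and the mutual information on the right of (26) equals $H(\Sigma|\Theta)-H(U_2|\Theta)$.

If $\sigma_2>\sigma_1$, write this mutual information as

$$I(U_1,U_2,U_3,F;\Sigma,B|\Theta)-I(U_2,U_3;\Sigma,B|U_1,F,\Theta).$$

The components of $B$ have variance $L(1+o(1))$. So the first term is at most

$$H(\Sigma|\Theta)+\tfrac n2\log(L/\sigma^2)+n\,o(1).$$

For the second term, $B-F$ gives an estimate of $U_3$ with mean square error $\sigma^2L^2$. By Lemma 3, $(B-F,\Theta)$ determines $U_3$ up to $n\,o(1)$ nats, and $(\Sigma,U_1,U_3)$ determines $U_2$. The second term is therefore at least

$$H(U_2|\Theta)+n\big[\tfrac12\log(2\pi eL^3)-s_0-o(1)\big].$$

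By (24), the bracket equals $\frac12\log(L/\sigma^2)+o(1)$, which cancels the extra term in the first bound. In both cases, (27) and (28) give

$$\tfrac1nI(\tilde W;\bar E|\Theta)\le\tfrac12\log\frac{P+Q}Q+o(1). \tag{29}$$

### E. The Secrecy Rate

Let the jammer act independently from block to block. For each value of $\Theta$, the blocks then form a memoryless wiretap channel. By the wiretap coding theorem [2], in its standard form with a power constraint, and by time sharing over $\Theta$, the rate

$$\frac{I(\tilde W;\bar Y|\Theta)-I(\tilde W;\bar E|\Theta)}{n+m_1}$$

is achievable. By (25) and (29), the numerator is at least $n(R'-o(1))$, where

$$R'=\tfrac12\log\frac{\delta^2PQ}{(P+Q)\sigma_1^2}+s_1=R^*+\tfrac32s_1+o(1).$$

The second equality follows from (6), (21) and (24).

Now $R'=L/4+O(\log L)$ and $\log\ell=L/6+O(\log L)$, while $m_1/n\to s_1/\log\ell$. The achievable rate is therefore at least

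$$R'-s_1\frac{R'}{\log\ell}-o(1)=R^*+O\Big(\frac{(\log L)^2}L\Big)-o(1)=R^*-o(1).$$

This proves Theorem 4. ∎
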